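\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\lab}{\mathcal{A}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of Dynamic ``Succincter''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liang, Yu and Zhou (FOCS 2023) proved that a dynamic augmented binary tree
with $n$ leaves can be stored with three bits of redundancy, with queries in
$O(\log^2 n)$ time and updates in $O(\log^5 n)$ time. Their proof combines a
memory allocator based on consistent hashing, \Pat's coding lemmas, and two
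encodings between which the nodes switch.

In this paper, we give a short, self-contained proof of their theorem. Every
internal node is encoded by one rule: number the possible states of its two
children, write the low digits of the number to memory, and hand the rest to
the parent. Since the memory length of a subtree is part of its state, nothing
is ever padded. Memory is allocated by Batcher's bitonic merging network. The
update time improves to $O(\log^4 n)$, and the lookup tables shrink by a
logarithmic factor.
\end{abstract}

\section{Introduction}

A succinct data structure~\cite{Jac88} answers queries while occupying little
more than the information-theoretic minimum; the excess is called its
redundancy. Many such structures can be built from \emph{augmented B-trees}
(aB-trees). These are trees over an array in which the label of each node is
computed from the labels of its children. For example, labelling each node by
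the number of ones below it gives a rank/select structure for a bit array.
\Pat~\cite{Pat08} showed that a static aB-tree needs only two bits of
redundancy.

Li, Liang, Yu and Zhou~\cite{LLYZ23} extended this to \emph{dynamic} binary
aB-trees (daB-trees), and derived dynamic rank/select structures and arithmetic
codes from the extension. Their tools were later developed for
dictionaries~\cite{LLYZ24} and for compressed treaps~\cite{KLZ25}. Other recent
work gives different constructions for particular problems, such as
rank/select~\cite{Dom26a,Dom26b} and entropy-encoded arrays~\cite{BHK26}, with
more than constant redundancy. To our knowledge, the argument of~\cite{LLYZ23}
has remained the only proof of the general theorem.

\subsection{Our results}

We reprove the main theorem of~\cite{LLYZ23}, stated there as Theorem~4.1, in
the same model and for the same range of parameters.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
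Given its root label and the length of its encoding, a daB-tree over an array
in $\Sigma^n$ with labels in $\Phi$ can be stored with three bits of
redundancy. Queries take $O(\log^2 n)$ time and updates take $O(\log^4 n)$
time, using fixed tables of $O(|\Sigma|+|\Phi|^2n^3)$ words.
\end{theorem}

The corresponding bounds in~\cite{LLYZ23} are $O(\log^5 n)$ for updates and
$O(|\Sigma|+|\Phi|^2n^3\log n)$ for the tables. Like theirs, our structure is
deterministic, its time bounds hold in the worst case, and its encoding depends
only on the current array. On the way to their theorem they prove a variant
with two bits of redundancy and $O(\log^3 n)$ update time, under an extra
assumption on the labels \cite[Theorem~3.2]{LLYZ23}. We neither need nor
reprove that variant.

\subsection{Technical Contribution}

The original proof has three parts. We replace the first two by elementary
arguments, after which the third is unnecessary.

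\paragraph{Sharing memory.}
The encodings of two siblings must share one stretch of memory, without gaps,
while both grow and shrink. The device that arranges this is called an
\emph{adapter}. In~\cite{LLYZ23} it is built by hashing words and addresses to
a circle and matching them in rounds. A discrepancy estimate bounds the number
of rounds, and a case analysis bounds the effect of a change. We instead send
the words through a merging network. An additional word occupies one additional
position in each layer, and so it deflects at most one old word per layer.

\paragraph{Encoding a node.}
In~\cite{LLYZ23}, the memory length of a node is first made a function of its
label. To achieve this, the memory of the children is cut or padded at a fixed
point, and the remainder is recoded by \Pat's entropy-coding lemma under a
perturbed distribution. We let the length vary, and attach it to the label. The
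length is determined by the data, so this only partitions the arrays with a
given label into smaller classes, and the count of arrays is unaffected. A node
can then be encoded by listing the possible states of its children. The space
analysis is one inequality summed over the classes.

\paragraph{Avoiding padding.}
One update can change the required padding by $\Omega(n)$ bits. For this
reason, \cite{LLYZ23} adds a second, ``relaxed'' encoding, a rule for switching
between the two, and a second induction. In our encoding each node contributes
between zero and two cells of $O(1)$ words, whatever its label. An update
removes these cells along one path and puts new ones back.

\subsection{An Overview of the Ideas We Borrow}

The memory model, the notion of an adapter, and the nesting of adapters along a
path are due to~\cite{LLYZ23}. Randomized adapters appear in~\cite{LLYZ24}, and
a closely related assignment problem is studied in~\cite{BKP22}. Our network is
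Batcher's bitonic merger~\cite{Bat68}, and its packing property is his; we have
not seen it used as an adapter before.

Passing a small integer, the \emph{spill}, to the parent in order to avoid
rounding to whole bits is \Pat's idea~\cite{Pat08}. That the spill can also
absorb an incomplete word is noted in~\cite{HLY24}. Numbering objects by
consecutive intervals is enumerative coding~\cite{Cov73}. Rounding the
intervals so that a table can decode them, and moving low digits to memory, are
familiar from~\cite{Pat08} and from asymmetric numeral systems~\cite{Dud13}. We
prove everything that we use from these works.

\subsection{Organization}

Section~\ref{sec:adapter} fixes the model and constructs the adapter.
Section~\ref{sec:dab} defines daB-trees and proves the theorem. Throughout,
$[m]=\{0,\dots,m-1\}$ and logarithms are binary.

\section{Adapters}\label{sec:adapter}

\subsection{Virtual Memory Model}

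We work on a word RAM with $w$-bit words. Arithmetic on $O(w)$-bit integers
takes constant time; this includes multiplication, division, and finding the
highest set bit (for the last, see~\cite{FW93}). Lookup tables are stored
separately, and a lookup takes constant time.

In the \emph{virtual memory model} of~\cite{LLYZ23}, a data structure is a
string of $M$ bits, held in consecutive words of which the last may be
incomplete. In one step it may read or write a word, or allocate or release a
word at the end. The number $M$ is kept outside and is supplied to every
operation. As in~\cite{LLYZ23}, an operation may use scratch space while it
runs; ours use $O(\log n)$ words.

Fix a \emph{cell} size of $b=O(w)$ bits. A \emph{tape} is a sequence of cells,
numbered from $0$, with four operations: \emph{read} or \emph{write} a given
cell, \emph{push} a cell onto the end, and \emph{pop} the last cell. A tape
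stored directly in virtual memory supports each of them in constant time.

\subsection{Two-Way Adapters}

To keep two tapes inside one, we need a placement of their cells that is
determined by the two lengths and changes little when a length changes by one.

\begin{lemma}\label{lem:bijection}
Let $L$ be a power of two. For all $\ell_1,\ell_2\ge0$ with
$\ell_1+\ell_2\le L$ there is a bijection
\[
  \sigma_{\ell_1,\ell_2}:\{(s,i): s\in\{1,2\},\ i\in[\ell_s]\}
  \longrightarrow[\ell_1+\ell_2],
\]
computable in $O(L)$ time, such that increasing $\ell_1$ or $\ell_2$ by one
changes the images of at most $\log L$ of the old elements.
\end{lemma}

\begin{proof}
Regard the elements as tokens on the positions $[L]$. Token $(1,i)$ starts at
$i$, and token $(2,i)$ starts at $L-1-i$. We run one round for each
$\delta=L/2,L/4,\dots,1$. The round divides $[L]$ into blocks of $2\delta$
consecutive positions, and pairs each position $x$ in the lower half of a block
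with $x+\delta$. \emph{A token at $x+\delta$ moves to $x$ if $x$ is empty}, and
nothing else moves. Let $\sigma_{\ell_1,\ell_2}$ map each token to its final
position.

\smallskip\noindent\emph{The tokens end in $[\ell_1+\ell_2]$.}
Initially the occupied positions form a cyclic interval modulo $L$. We show, by
induction on the block length, that if the $t$ tokens in a block form a cyclic
interval of that block, then the remaining rounds bring them to its first $t$
positions. Blocks of length one are trivial. In a block of length $2\delta$,
the next round leaves in the lower half those residues modulo $\delta$ that
were occupied at least once, and in the upper half those that were occupied
twice. If $t\le\delta$, the lower half now holds a cyclic interval of length
$t$, and the upper half is empty. If $t>\delta$, the lower half is full, and
the upper half holds a cyclic interval of length $t-\delta$. Later rounds act
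on the halves separately and do nothing to a full or empty half, so induction
applies to the other half. This also shows that only one block per round has to
be simulated, which takes $O(L)$ time in total.

\smallskip\noindent\emph{Few tokens are deflected.}
Compare the runs with and without one additional token. After a round, a pair
with zero, one or two tokens has neither position, its lower position, or both
positions occupied. Hence, by induction on the rounds, the occupied sets of the
two runs always differ in exactly one position. Suppose that an old token is at
the same place in both runs before a round, and at different places after it.
Then its partner position was occupied in just one of the runs. So this happens
to at most one token per round, and there are $\log L$ rounds.
\end{proof}

For tapes $T_1,T_2$ of lengths $\ell_1,\ell_2$, let $T_1\bowtie T_2$ be the
tape of length $\ell_1+\ell_2$ that holds cell $i$ of $T_s$ at position
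$\sigma_{\ell_1,\ell_2}(s,i)$.

\begin{lemma}\label{lem:adapter}
Suppose that $T=T_1\bowtie T_2$ is stored, that $\ell_1$ and $\ell_2$ are
known, and that $\ell_1+\ell_2\le L$ at all times. With tables of $O(L^3)$
words, built in $O(L^3)$ time, we can operate on $T_1$ and $T_2$ as follows.
\begin{itemize}
\item A read or write costs $O(1)$ time and one read or write on $T$.
\item A push or pop costs $O(\log L)$ time, $O(\log L)$ reads and writes on
  $T$, and one push or pop on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Tabulate all the bijections. For each one, also list the elements whose images
change when $\ell_1$ or $\ell_2$ increases by one. A read or write looks up its
position. For a push, first push a blank cell onto $T$, then read all the
listed cells, and then write them and the new cell at their new positions. For
a pop, read the departing cell and all the listed cells, write the latter at
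their new positions, and then pop $T$.
\end{proof}

\section{Dynamic aB-trees}\label{sec:dab}

\begin{definition}
Let $n\ge2$ be a power of two. A \emph{daB-tree} over $A\in\Sigma^n$ is a
complete binary tree whose leaves hold the entries of $A$, with a label from
$\Phi$ at every node. A fixed function gives the label of a leaf from its
symbol. A node of height $h\ge1$ whose children have labels $\phi_1,\phi_2$ has
label $\lab(\phi_1,\phi_2,2^h)$, for a fixed function $\lab$.

A \emph{query} walks from the root to a leaf. It chooses each step in constant
time after seeing the labels of the two children, and answers after seeing the
symbol at the leaf. An \emph{update} replaces one entry of $A$, and with it the
labels above that entry.
\end{definition}

We identify $\Sigma$ and $\Phi$ with ranges of integers. When counting
preprocessing time, we charge one step for evaluating a label function. Let
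$\NN(2^h,\phi)$ be the number of arrays of length $2^h$ with root label $\phi$.
For $h\ge1$,
\begin{equation}\label{eq:count}
  \NN(2^h,\phi)=\sum_{\lab(\phi_1,\phi_2,2^h)=\phi}
  \NN(2^{h-1},\phi_1)\,\NN(2^{h-1},\phi_2).
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\beta w\ge\log n+\log|\Phi|+\log|\Sigma|+100$ for a constant $\beta$.
A daB-tree with $n$ leaves can be maintained in the virtual memory model with
the following guarantees.
\begin{itemize}
\item It occupies $M\le\log\NN(n,\phi)+3$ bits, where $\phi$ is the current
  root label. The values $\phi$ and $M$ are kept outside, and can be read and
  replaced in constant time.
\item A query takes $O(\log^2 n)$ time, and an update takes $O(\log^4 n)$ time.
\item The lookup tables do not depend on $A$. They occupy
  $O(|\Sigma|+|\Phi|^2n^3)$ words and are built in $O(|\Sigma|+|\Phi|^2n^3)$
  time.
\end{itemize}
\end{theorem}

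\subsection{Proof of Theorem~\ref{thm:main}}

We need one coding lemma. It numbers a disjoint union of ranges with little
waste, in such a way that the number is easy to decode and is short once its
$d$ lowest digits in base $2^b$ are removed.

\begin{lemma}\label{lem:number}
Let $r,b,m$ and $Q_1,\dots,Q_m$ be positive integers, and let $S=\sum_pQ_p$.
There are integers $K\ge1$ and $d\ge0$ with
\[
  K2^{bd}\le(1+1/r)\,S \qquad\text{and}\qquad K\le 3rm\,2^b,
\]
and an injection from $\{(p,y):1\le p\le m,\ y\in[Q_p]\}$ into $[K2^{bd}]$. If
$b$, $\log r$ and $\log S$ are $O(w)$, then a table of $O(rm)$ words, built in
$O(rm)$ time, evaluates the injection and its inverse in constant time.
\end{lemma}

\begin{proof}
Let $g=2^e$, where $e\ge0$ is the least integer with $2^e\ge S/(2rm)$. Either
$g=1$ or $g<S/(rm)$, so $m(g-1)\le S/r$. Cut the non-negative integers into
blocks of length $g$. For $p=1,\dots,m$ in turn, give $p$ the next
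$\lceil Q_p/g\rceil$ blocks. If they begin at $s_p$, map $(p,y)$ to $s_p+y$.
The number $t$ of blocks used satisfies
\[
  t\le S/g+m\le3rm \qquad\text{and}\qquad tg\le S+m(g-1)\le(1+1/r)\,S .
\]
Take $d=\lfloor e/b\rfloor$ and $K=t\,2^{e-bd}$, so that $K2^{bd}=tg$. The
table lists the numbers $s_p$ and the owner of each block. To invert at $x$,
look up the owner $p$ of block $\lfloor x/g\rfloor$ and return $(p,x-s_p)$.
\end{proof}

For the rest of the proof, fix
\[
  r=L=2n,\qquad Z=6n^3|\Phi|^2|\Sigma|,\qquad b=\lceil3\log Z\rceil=O(w).
\]

\paragraph{Classes.}
For each height $h\le\log n$ we define a set of \emph{classes}, independently
of $A$. A class is a pair $c=(\phi,\lambda)$ of a label and a non-negative
integer, and it carries two integers $K(c)\ge1$ and $d(c)\ge0$. We write
$\ell(c)=\lambda+d(c)$. A node in this class will have label $\phi$ and will
own $d(c)$ cells, while its proper descendants own $\lambda$ cells in total.
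Classes of different heights are regarded as distinct.

The classes of height $0$ are the pairs $c=(\phi,0)$ with $\NN(1,\phi)>0$. We
set $K(c)=\NN(1,\phi)$ and $d(c)=0$.

For $h\ge1$, each ordered pair of classes $c_1,c_2$ of height $h-1$, with
labels $\phi_1,\phi_2$, has the \emph{parent class}
\[
  \bigl(\lab(\phi_1,\phi_2,2^h),\ \ell(c_1)+\ell(c_2)\bigr).
\]
These are the classes of height $h$. For such a class $c$, let $P(c)$ be the
set of pairs with parent class $c$. Apply Lemma~\ref{lem:number} to the numbers
$K(c_1)K(c_2)$ for $(c_1,c_2)\in P(c)$. This defines $K(c)$ and $d(c)$, with
\begin{equation}\label{eq:loss}
  K(c)\,2^{bd(c)}\le(1+1/r)\sum_{(c_1,c_2)\in P(c)}K(c_1)K(c_2).
\end{equation}
Identifying $(k_1,k_2)$ with $k_1K(c_2)+k_2$, it also gives an injection
$\enc_c$ into $[K(c)2^{bd(c)}]$, defined on the tuples $(c_1,c_2,k_1,k_2)$ with
$(c_1,c_2)\in P(c)$ and $k_s\in[K(c_s)]$.

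\begin{claim}\label{clm:size}
Every class $c$ of height $h$ satisfies
\[
  K(c)\le Z2^b,\qquad K(c)\,2^{bd(c)}<2^{3b},\qquad d(c)\le2,\qquad
  \ell(c)\le2(2^h-1).
\]
\end{claim}

\begin{proof}
For $h=0$ this follows from $K(c)\le|\Sigma|\le Z$. Let $h\ge1$. By induction
there are at most $2^h|\Phi|$ classes of height $h-1$, so
$m=|P(c)|\le n^2|\Phi|^2$. Lemma~\ref{lem:number} gives
$K(c)\le3rm2^b\le Z2^b$. By~\eqref{eq:loss},
\[
  K(c)\,2^{bd(c)}\le2m\,(Z2^b)^2<Z^3\,2^{2b}\le2^{3b}.
\]
Hence $d(c)\le2$, and $\ell(c)\le4(2^{h-1}-1)+2=2(2^h-1)$.
\end{proof}

In particular, all the integers involved have $O(w)$ bits, and $\ell(c)\le L$.

\paragraph{Encoding a node.}
Each node is encoded by a triple $(c,k,T)$: a class $c$ of its height and
label, a \emph{spill} $k\in[K(c)]$, and a tape $T$ of $\ell(c)$ cells. For a
leaf with label $\phi$, the class is $(\phi,0)$, the spill is the index of its
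symbol among the symbols with label $\phi$, and the tape is empty.

For an internal node whose children have encodings $(c_1,k_1,T_1)$ and
$(c_2,k_2,T_2)$, let $c$ be the parent class of $(c_1,c_2)$, and put
\begin{equation}\label{eq:encode}
\begin{aligned}
  x&=\enc_c(c_1,c_2,k_1,k_2),\qquad k=\lfloor x/2^{bd(c)}\rfloor,\\
  T&=T_1\bowtie T_2\ \text{ followed by the $d(c)$ lowest digits of $x$ in
  base $2^b$.}
\end{aligned}
\end{equation}
We call these last $d(c)$ cells the \emph{digits} of the node. From $c$, $k$
and the digits, we recover $x$ and then $(c_1,c_2,k_1,k_2)$ in constant time.
We refer to this as \emph{decoding} the node. It reveals the labels of both
children and the lengths of their tapes.

\paragraph{Counting encodings.}
A class $c$ has room for $W(c)=K(c)\,2^{b\ell(c)}$ pairs of a spill and a tape.
Let $W_h(\phi)$ be the sum of $W(c)$ over the classes of height $h$ with label
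$\phi$.

\begin{claim}\label{clm:count}
For every height $h$ and label $\phi$, we have
$W_h(\phi)\le(1+1/r)^{2^h-1}\,\NN(2^h,\phi)$.
\end{claim}

\begin{proof}
For $h=0$ the two sides are equal. Let $c=(\phi,\lambda)$ have height $h\ge1$.
Every pair in $P(c)$ has $\ell(c_1)+\ell(c_2)=\lambda$, so
multiplying~\eqref{eq:loss} by $2^{b\lambda}$ gives
\[
  W(c)\le(1+1/r)\sum_{(c_1,c_2)\in P(c)}W(c_1)W(c_2).
\]
Sum this over $\lambda$. Each pair of classes has exactly one parent class, so
\[
  W_h(\phi)\le(1+1/r)\sum_{\lab(\phi_1,\phi_2,2^h)=\phi}
  W_{h-1}(\phi_1)\,W_{h-1}(\phi_2).
\]
The claim follows from the induction hypothesis and~\eqref{eq:count}.
\end{proof}

\paragraph{Storing the root.}
Let $(c,k,T)$ encode the root, with $c=(\phi,\lambda)$. The memory holds $T$
followed by a \emph{footer} of $O(w)$ bits. The footer consists of the binary
expansion of $k+1$ without its leading $1$, and then $\lambda\bmod3$ in two
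bits. The first part has $\tau=\lfloor\log(k+1)\rfloor\le\log K(c)$ bits, and
$M=b\ell(c)+\tau+2$. By Claim~\ref{clm:count},
\[
  2^{M-2}\le W(c)\le\Bigl(1+\frac1{2n}\Bigr)^{n-1}\NN(n,\phi)<2\,\NN(n,\phi),
\]
so $M<\log\NN(n,\phi)+3$.

Given $\phi$ and $M$, we recover $c$ and $k$ in constant time. Indeed,
$M-2=b\lambda+(bd(c)+\tau)$, and $0\le bd(c)+\tau<3b$ by Claim~\ref{clm:size}.
Thus $\lfloor(M-2)/b\rfloor\in\{\lambda,\lambda+1,\lambda+2\}$, and the last
two bits of memory determine $\lambda$. Now $c$ is known, hence so is the end
of $T$, and we can read $k$.

\paragraph{Query algorithm.}
Recover the class and spill of the root. At each internal node on the way down,
read its digits, decode it, and let the query choose a child. At the leaf, the
class and spill identify the symbol.

Only the tape of the root is physically stored. However, cell $i$ of the tape
of child $s$ is cell $\sigma_{\ell(c_1),\ell(c_2)}(s,i)$ of the tape of its
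parent, and we have already decoded every ancestor. So a cell at depth $j$ is
located by $j$ lookups. We read at most two cells at each depth, for a total
time of $O(\log^2n)$.

\paragraph{Update algorithm.}
Recover the class and spill of the root, remove the footer, and call the
following procedure on the root. The procedure receives the class $c$ and spill
$k$ of a node and operates on its tape $T$. It leaves the new tape in place and
returns the new class and spill.
\begin{enumerate}
\item If the node is a leaf, return the class and spill of the new symbol.
\item Pop the $d(c)$ digits from $T$ and decode the node. Now
  $T=T_1\bowtie T_2$.
\item Call the procedure on the child $s$ whose subtree contains the updated
  entry, and replace $(c_s,k_s)$ by the result. During the call, carry out all
  operations on $T_s$ through Lemma~\ref{lem:adapter}, keeping track of the
  current length of $T_s$.
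\item Compute the new $c$, $x$ and $k$ by~\eqref{eq:encode}, push the new
  digits onto $T$, and return $(c,k)$.
\end{enumerate}
Afterwards, append the new footer and report the new $\phi$ and $M$.

While a node operates on its tape, the digits of all its proper ancestors have
been removed. The tape of each such ancestor is therefore exactly of the form
$T_1\bowtie T_2$. It holds at most two cells per internal node, and so at most
$L$ cells. Thus Lemma~\ref{lem:adapter} applies at every level. By induction on
the height, each call produces the encoding of the updated subarray.

Let $a_j$ bound the time of a read or write on the tape at depth $j$ of the
path, and let $p_j$ bound the time of a push or pop. Both $a_0$ and $p_0$ are
$O(1)$, and Lemma~\ref{lem:adapter} gives
\[
  a_j\le a_{j-1}+O(1),\qquad p_j\le p_{j-1}+O(\log n)\cdot a_{j-1}.
\]
Hence $a_j=O(\log n)$ and $p_j=O(\log^3n)$ for all $j\le\log n$. At each depth
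the procedure issues at most two pops and two pushes, and otherwise takes
constant time. An update therefore takes $O(\log^4n)$ time. Its scratch space
is $O(1)$ words per level, plus the $O(\log n)$ cells that a single adapter is
moving.

\paragraph{Lookup tables.}
The adapter tables take $O(n^3)$ words. Translating between symbols and the
classes and spills of leaves takes $O(|\Sigma|+|\Phi|)$ words.

The remaining tables are built in order of height. At height $h$, go through
the at most $4^h|\Phi|^2$ pairs of classes of height $h-1$. Append each pair to
the list $P(c)$ of its parent class, and record $c$ and the position of the
pair in that list. Then, for each $c$, build the table of
Lemma~\ref{lem:number}, which has $O(r|P(c)|)$ words, and record $K(c)$ and
$d(c)$. Classes and pairs of classes are looked up by direct addressing. The
lists $P(c)$ partition the pairs, so time and space are both
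\[
  \sum_{h=1}^{\log n}O\bigl(r\,4^h|\Phi|^2\bigr)=O(|\Phi|^2n^3).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
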